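\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}\newcommand{\db}{\bar\partial}
\newcommand{\Kc}{\mathcal K}\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}\newcommand{\Dc}{\mathcal D}\newcommand{\Qc}{\mathcal Q}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\dist}{dist}

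\title{All limit laws for the entries of random Young tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The corner of a random triangular Young tableau follows a product of generalized Gamma distributions, while the sides of a rectangular one follow the Tracy--Widom law. We determine what happens at \emph{every} cell of \emph{every} Young diagram, for the standard continuous version of the uniform tableau and with no assumption on the shape. To each cell we attach a saddle point, which is read off from the hook lengths. It gives the location of the entry, and its variance up to absolute constants. We then find all possible limit laws. They are the Gaussian law and an explicit family of Fredholm determinant laws, indexed by functions of Laguerre--P\'olya type, and each member of this family occurs. The products of generalized Gamma distributions and the Airy, Bessel and Pearcey laws are special cases. The results transfer to the integer entries under an explicit condition, and they also describe every eigenvalue of a complex Wishart matrix with arbitrary covariance.
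\end{abstract}

\noindent\textbf{Keywords:} Young tableau, critical exponent, density method, saddle point, generalized Gamma distribution, Tracy--Widom distribution, Wishart matrix.

\section{Entries of random Young tableaux}\label{sec:intro}

A \emph{standard Young tableau} of shape $\lambda$ and size $N$ is a filling of the diagram $\lambda$ by $1,\dots,N$ which increases along rows and columns. Large uniform tableaux have a limit surface~\cite{Bi98,PR,BBFM}, and their averaged fluctuations are Gaussian~\cite{Ra}. Much less is known about a single entry, and the known answers depend on where one looks. Marchal~\cite{Ma} found a Gaussian law at the corner of a rectangle and the Tracy--Widom law along its sides. Gorin and Rahman~\cite{GR} found a hard edge law along the hypotenuse of the staircase. Using periodic P\'olya urns, Banderier, Marchal and Wallner~\cite{BMW18,BMW20} showed that the corner of a triangular tableau follows a product of generalized Gamma distributions, with a critical exponent which depends on the slope. They left the rest of the asymptotic landscape of Young tableaux as a challenge.

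In this article we treat an arbitrary cell of an arbitrary diagram. As in~\cite{Ma,GR,BMW20}, we work with real entries.

\begin{definition}
The \emph{continuous tableau} of shape $\lambda$ is a family $(Y(c))_{c\in\lambda}$ of independent standard exponential variables, conditioned to increase along rows and columns.
\end{definition}

The ranks of the $Y(c)$ form a uniform standard tableau $T$, and $1-e^{-Y}$ is the Poissonized tableau of~\cite{GR}. We return to $T$ in Section~\ref{sec:appl}.

Fix a cell $c=(i,j)$ of $\lambda$, and let $(m,m')$ be the last cell of $\lambda$ on the same diagonal. This diagonal has $d=\min(m,m')$ cells, and $Y(c)$ is its $k$-th largest entry, where $k=m-i+1$. Let $\lambda'$ be the transposed diagram, and put
\[
a_r=\lambda_r-r-(j-i)+\tfrac12\quad(r\le m),\qquad
b_s=\lambda'_s-s+(j-i)+\tfrac12\quad(s\le m').
\]
These are positive half-integers, and $a_r+b_s$ is the hook length of the cell $(r,s)$. Any two finite non-empty sets of positive half-integers arise in this way. On the upper half-plane $\HH$ we define, with principal logarithms,
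\[
L(z)=\sum_{s\le m'}\log(z+b_s)-\sum_{r\le m}\log(a_r-z),\qquad S_x(z)=L(z)-xz .
\]

\begin{definition}\label{def:saddle}
The \emph{saddle point} of the cell $c$ is the unique pair $(z_c,x_c)\in\HH\times(0,\infty)$ such that
\[
S_{x_c}'(z_c)=0\qquad\text{and}\qquad \Im S_{x_c}(z_c)=\pi\big(k-\tfrac12\big).
\]
We put $\eta_c=\Im z_c$ and $\kappa_c=|L''(z_c)|\,\eta_c^2$, and
\[
F_c(z)=\ii\exp\big(S_{x_c}(\Re z_c+\eta_cz)-S_{x_c}(z_c)\big).
\]
\end{definition}

Existence and uniqueness are proved in Section~\ref{sec:saddle}, where we also show that $\kappa_c\ge\pi/4$. Throughout, $\lesssim$ and $\asymp$ hide absolute constants unless stated otherwise. Our first result reduces the critical exponent of any entry to the computation of its saddle point.

\begin{theorem}\label{thm:var}
Let $\sigma_c=\sqrt{\log(2+\kappa_c)}/\eta_c$. For every diagram and every cell,
\[
\Var Y(c)\asymp\sigma_c^2\qquad\text{and}\qquad|\E Y(c)-x_c|\lesssim\sigma_c .
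\]
\end{theorem}

The limit laws are indexed by the possible limits of the functions $F_c$. Write $E_n(w)=(1-w)\exp(w+\dots+w^n/n)$. Let $e(z,v)=1-v/z$ if $|v|\le1$, and $e(z,v)=E_2(z/v)$ if $|v|>1$.

\begin{definition}\label{def:profile}
A \emph{profile} is a function $F$ with $F(\ii)=\ii$ and $F'(\ii)=0$ which has one of the following two forms, where $C$, $u$ and the $\gamma_l$ are real and $\nu$ is an integer.
\begin{itemize}
\item[I.] $\displaystyle F(u+z)=Cz^\nu e^{\gamma_0/z+\gamma_1z+\gamma_2z^2+\gamma_3z^3}\prod_{v\in B}e(z,-v)\prod_{v\in A}e(z,v)^{-1}$,

where $\gamma_0,\gamma_3\ge0$, and $A,B$ are multisets of positive numbers with $\sum\min(v,v^{-3})<\infty$.
\item[II.] $\displaystyle F(z)=Cz^{\nu}e^{\gamma_1z+\gamma_2z^2+\gamma_3z^3+\gamma_4z^4}\prod_{v\in A}E_3(z/v)^{-1}$,

where $\nu\le0\le\gamma_4$, and $A$ is a multiset of non-zero real numbers with $\sum v^{-4}<\infty$.
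\end{itemize}
\end{definition}

To each profile $F$ we associate in Section~\ref{sec:profiles} a law $\mu_F$ with a log-concave density. Its distribution function is given by the explicit Fredholm determinant~\eqref{eq:tau}. Transposing $\lambda$ changes $z_c$ into $-\bar z_c$, so we may always assume that $\Re z_c/\eta_c$ is bounded below. Our main result is the following.

\begin{theorem}\label{thm:main}
Consider any sequence of diagrams, with a cell $c$ in each, such that $\Re z_c/\eta_c$ is bounded below.
\begin{itemize}
\item[(i)] If $\kappa_c\to\infty$, then
\[
\frac{\eta_c\,(Y(c)-x_c)}{\sqrt{\frac12\log\kappa_c}}\ \xrightarrow{\ \mathcal L\ }\ \mathcal N(0,1).
\]
\item[(ii)] If $\kappa_c$ is bounded, then along a subsequence $F_c$ converges to a profile, locally uniformly on $\HH$. Whenever $F_c$ converges to a profile $F$,
\[
\eta_c\,(Y(c)-x_c)\ \xrightarrow{\ \mathcal L\ }\ \mu_F .
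\]
\item[(iii)] Every profile is such a limit.
\end{itemize}
Thus, up to affine maps, the non-degenerate limit laws of entries of continuous tableaux are exactly the Gaussian law and the laws $\mu_F$.
\end{theorem}

No limit shape is assumed, and the cell may lie in the bulk, on a side, at a corner, near a cusp, at one of the discontinuities found in~\cite{BBFM}, or between two such regimes. The proof occupies Sections~\ref{sec:gf} to~\ref{sec:profiles}. Let us first say where some of its ingredients have appeared.
\begin{itemize}
\item The determinantal structure of tableaux is due to Gorin and Rahman~\cite{GR}. Borga, Boutillier, F\'eray and M\'eliot~\cite{BBFM} used its saddle point to obtain the limit surface and the unlabelled bulk limit for dilations of a fixed diagram. Our treatment of the saddle point equation follows Biane's work on free convolution~\cite{Bi97}.
\item The law of a diagonal is the continuous Schur measure studied by Borodin and P\'ech\'e~\cite{BP}. This is a continuous form of the Hillman--Grassl correspondence~\cite{Ga}, but we derive it directly, by the density method of~\cite{Ma,BMW20}.
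\item Particular laws $\mu_F$ are known from random matrices, at edges with outliers~\cite{BBP,BP} and at cusps~\cite{TW,HHN}. Neuschel and Venker~\cite{NV} classified the boundary behaviour of non-intersecting Brownian motions in the absence of outliers.
\item Gaussian limits are deduced from the variance of a counting function as in Costin and Lebowitz~\cite{CL} and Gustavsson~\cite{Gu}. Replacing contour integrals by area integrals is the idea of the $\db$ method of McLaughlin and Miller~\cite{MM}.
\end{itemize}
The difficulty is that the singularities of $L$ may accumulate near the saddle point on any number of scales. We overcome it by showing that $\sqrt{S_x-S_x(z_c)}$ is univalent on the whole of $\HH$ when $x=x_c$, and by using only estimates which hold for all univalent maps.

In the next section we encode the entries of a diagonal in a generating function.

\section{A generating function for the diagonals}\label{sec:gf}

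Let $M(x)$ be the number of entries larger than $x>0$ on the diagonal of $c$. Then $Y(c)>x$ if and only if $M(x)\ge k$. Put $\Phi_x=e^{S_x}$, and define the $m\times m$ matrix
\[
\Kc_{rr'}=\frac{\Res_{a_r}\Phi_x}{2\pi\ii}\oint\frac{dw}{\Phi_x(w)(w-a_r)(a_{r'}-w)},
\]
where the contour surrounds the $-b_s$ and none of the $a_r$. With $z$-contours around the $a_r$ and $z_{n+1}=z_1$, we have
\begin{equation}\label{eq:trace}
\tr\Kc^n=\frac1{(2\pi\ii)^{2n}}\oint\cdots\oint\prod_{l=1}^n\frac{\Phi_x(z_l)}{\Phi_x(w_l)}\,\frac{dz_l\,dw_l}{(w_l-z_l)(z_{l+1}-w_l)} .
\end{equation}

\begin{proposition}\label{prop:gf}
We have $\E s^{M(x)}=\det(1+(s-1)\Kc)$. Moreover, $M(x)$ is distributed as a sum of independent Bernoulli variables.
\end{proposition}

\begin{proof}
Let $V_a$ be the space of linear combinations of the $e^{-a_ry}$ which are $O(y^{m-d})$ at $0$. Define $V_b$ in the same way with the $b_s$ and $m'$. Both spaces have dimension $d$. We claim that the entries $y_1<\dots<y_d$ of the diagonal have density proportional to
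\begin{equation}\label{eq:density}
\det\big(f_r(y_l)\big)\det\big(g_r(y_l)\big),
\end{equation}
where $(f_r)$ and $(g_r)$ are bases of $V_a$ and $V_b$.

Integrate the weight $e^{-\sum Y}$ over the cells whose content (column minus row) is larger than that of $c$, and multiply by $e^{-\sum y_l/2}$. We show that this gives the first determinant, by induction on the diagonals, starting from the end of the first row. The parameters of the next diagonal are those $a_r-1$ which are positive. With its full weight, that diagonal therefore contributes a determinant of the combinations of the $e^{-(a_r-1/2)y}$, $a_r>\frac12$, which vanish to order $\max(m-m'-1,0)$ at $0$. Its entries range over the intervals $(y_l,y_{l+1})$, together with $(0,y_1)$ if $m>m'$ and $(y_d,\infty)$ if $a_m>\frac12$. Integration gives a determinant at $y_1,\dots,y_d$ of the primitives of these functions, constants included, which vanish at $0$ if $m>m'$ and at $\infty$ if $a_m>\frac12$. After multiplication by $e^{-y/2}$ these primitives form $V_a$. The other side is symmetric, and~\eqref{eq:density} follows.

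The traces~\eqref{eq:trace} are invariant under transposition of $\lambda$ (exchange $z$ and $-w$), so we may assume $m\le m'$. Take
\[
f_r(y)=e^{-a_ry},\qquad g_r(y)=\frac{\Res_{a_r}\Phi_0}{2\pi\ii}\oint\frac{e^{wy}\,dw}{\Phi_0(w)(w-a_r)}\in V_b .
\]
Expanding the contour to infinity shows that $\int_0^\infty g_rf_{r'}=\delta_{rr'}$. The matrix $(\int_x^\infty g_rf_{r'})$ is conjugate to $\Kc$ by a diagonal matrix. Let $W$ be equal to $1$ on $(0,x]$ and to $s$ on $(x,\infty)$. Andr\'eief's identity gives $\E s^{M(x)}=\det(\int g_rf_{r'}W)$, which is the first assertion.

It remains to show that this polynomial has no zero $s\neq0$ with $\theta=\arg s\in(-\pi,\pi)$. Such a zero gives a non-zero complex combination $f$ of the $f_r$ such that $\Re(e^{\ii\phi}fW)$ is orthogonal to $V_b$ for every $\phi$.

A real exponential sum with $n$ terms has at most $n-1$ real zeros, counted with multiplicity. Hence non-zero elements of $V_a$ have at most $d-1$ positive zeros. Also, by raising the order of vanishing at $0$, we find an element of $V_b$ which changes sign exactly at any prescribed set of at most $d-1$ points. So $\Re(e^{\ii\phi}fW)$ has at least $d$ sign changes, for almost every $\phi$.

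Let $n_1(\phi)$ and $n_2(\phi)$ count the zeros of $\Re(e^{\ii\phi}f)$ in $(0,x)$ and in $(x,\infty)$. The number of sign changes is at most $n_1(\phi)+n_2(\phi+\theta)$, plus one if the sign changes at $x$. If $f(x)\ne0$, its average over $\phi$ is at most $d-1+|\theta|/\pi<d$. If $f(x)=0$, then $n_1+n_2\le d-2$ and the average is at most $d-1$. Both cases are impossible.
\end{proof}

In particular $\E M(x)=\tr\Kc$ and $\Var M(x)=\tr\Kc-\tr\Kc^2$. To estimate these integrals we need the global geometry of $S_x$.

\section{The saddle point of a diagonal}\label{sec:saddle}

Let $U$ be the set formed by the $a_r$ and the $-b_s$, and write $S=S_x$. At a real point $z\notin U$, the value $\Im S(z)/\pi$ is the number of points of $U$ between $0$ and $z$. We have
\[
R(z):=zS'(z)=m'-m+\sum_{v\in U}\frac{|v|}{v-z}-xz .
\]

\begin{lemma}\label{lem:saddle}
For each $x>0$ there is exactly one zero $\zeta$ of $R$ with $\Im\zeta\ge0$ and $\sum|v|/|v-\zeta|^2\le x$. The function $h(x)=\Im S(\zeta)/\pi$ takes each non-integer value of $(0,d)$ exactly once, and no other non-integer value. At such a value $\zeta\in\HH$.

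If $x$ is real and $S$ has a critical point in $\HH$, then $x>0$, this point is $\zeta$, and
\begin{equation}\label{eq:factor}
S'(z)=\frac{(z-\zeta)(z-\bar\zeta)}z\sum_{v\in U}\frac{|v|}{|v-\zeta|^2}\,\frac1{v-z},\qquad\sum_{v\in U}\frac{|v|}{|v-\zeta|^2}=x .
\end{equation}
In this case, $\eta=\Im\zeta$ and $\kappa=|L''(\zeta)|\eta^2$ satisfy
\begin{equation}\label{eq:ode}
\frac{dx}{dh}=-\frac\pi\eta,\qquad\Big|\frac{d\zeta}{dh}\Big|=\frac{\pi\eta}\kappa,\qquad\Big|\frac{d\kappa}{dh}\Big|\lesssim1,\qquad\kappa\le2x\eta .
\end{equation}
\end{lemma}

\begin{proof}
Taking imaginary parts shows that a non-real zero of $R$ satisfies the second identity in~\eqref{eq:factor}. The first one follows by subtracting from $R$ its linear interpolation at $\zeta$ and $\bar\zeta$, which is zero.

The function $R$ has $|U|+1$ zeros. If all of them were real with $R'>0$, there would be one in each of the $|U|-1$ gaps of $U$ and no other. So $\zeta$ exists. Two distinct candidates $\zeta,\zeta'$ would satisfy $\sum|v|/((v-\zeta)(v-\zeta'))=x$. This is an equality case of the Cauchy--Schwarz inequality and forces $\zeta'=\bar\zeta$. So $\zeta$ is unique, and hence $\zeta$ and $h$ are continuous in $x$.

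For large $x$ we have $\zeta=0$ and $h=0$. As $x\to0$ we have $\zeta\to\infty$ and $x\zeta\to m'-m$, so $h\to d$. When $\zeta$ is real, $h$ is an integer. Otherwise $d\zeta/dx=1/L''(\zeta)$ and $dh/dx=-\eta/\pi<0$. This proves the assertions on $h$ and the first two identities in~\eqref{eq:ode}.

Let $G$ be the sum in the first identity of~\eqref{eq:factor}. It is a Pick function, that is, it maps $\HH$ to $\HH$. By the Schwarz--Pick lemma $|G'(z)|\le|G(z)|/\Im z$. Hence $|L'''(\zeta)|\lesssim|L''(\zeta)|/\eta$, which bounds $d\kappa/dh$. Finally $\kappa=2\eta^3|G(\zeta)|/|\zeta|$ and $|G(\zeta)|\le x/\eta$.
\end{proof}

This justifies Definition~\ref{def:saddle}. The next lemma provides a coordinate in which $S$ is exactly quadratic.

\begin{lemma}\label{lem:xi}
Suppose that $\delta=\dist(h(x),\Z)>0$. There is a univalent function $\xi=p+\ii q$ on $\HH$, analytic across $\R\setminus U$, with $\xi^2=2(S-S(\zeta))$. Thus $pq=\Im S-\pi h$. It has the following properties.
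\begin{itemize}
\item[(a)] Its image contains $\Omega=\{|pq|<\pi\delta\}$. Consequently $\kappa\ge\pi\delta/2$.
\item[(b)] We have $p\to+\infty$ at each $a_r$ and $q\to-\infty$ at each $-b_s$. On the real axis, $p>0$ to the right of all the $-b_s$, and $p<0$ to the left of all of them.
\item[(c)] The product $pq$ is bounded on the set where $p>0$ or $q<0$, by a constant depending on $\lambda$. As $z\to\infty$ we have $|\xi|\to\infty$; moreover $q\to+\infty$ if $p>0$, and $p\to-\infty$ if $q<0$.
\item[(d)] If the segment $[0,\xi(w)]$ lies in $\Omega$, then $z\mapsto\arg\frac{\xi(z)-\xi(w)}{z-w}$ has oscillation $\lesssim1$ on $\HH$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D$ be a large half-disc in $\HH$, with small half-discs around the points of $U$ removed. On the large arc $S=-xz+O(\log|z|)$. Follow $\partial D$ counterclockwise from the left end of its diameter. Then $\Im S-\pi h$ is initially positive and changes sign exactly four times: near one of the $-b_s$, near one of the $a_r$, near the right end of the large arc, and near its left end. At these places $\Re S$ is close to $-\infty$, $+\infty$, $-\infty$ and $+\infty$ respectively.

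So $S-S(\zeta)$ winds twice around $0$, and its double zero $\zeta$ is its only zero. Its square root is therefore holomorphic. We choose the sign so that $\xi(\partial D)$ passes through the quadrants III, IV, I, II and returns to III. This gives (b) and the second sentence of (c).

At each point of $\partial D$, either $|pq|\ge\pi\delta$ or $|\xi|$ is large. As $D$ exhausts $\HH$, the curve $\xi(\partial D)$ thus winds once around any given point of $\Omega$, which is therefore in the image.

Now take $\xi_0=p_0+\ii q_0$ with $p_0q_0\ne0$ and $p_0q_0+\pi h\notin\pi\Z$. Consider the arc of the hyperbola $pq=p_0q_0$ which goes from $\xi_0$ to $|p|=\infty$. If $p_0<0$, it meets $\xi(\partial D)$ at most once, near the left end of the large arc. If $p_0>0$, it meets $\xi(\partial D)$ at most once, near some $a_r$, and only when $0<p_0q_0+\pi h<\pi m$. Hence $\xi_0$ is taken at most once. Since $\xi$ is an open map, it is univalent. We have also bounded $pq$ where $p>0$. In quadrant III we have $0<pq\le\pi(m+m')$, which completes (c).

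The inverse of $\xi$ maps the disc $|\xi|^2<2\pi\delta$ into $\HH$, and its derivative at $0$ has modulus $\eta/\sqrt\kappa$. The Schwarz lemma gives $\kappa\ge\pi\delta/2$.

For (d), note that $\xi(\partial D)$ avoids the segment $[0,\xi(w)]$. So on $\partial D$ the arguments of $\xi-\xi(w)$ and of $\xi$ differ by less than $\pi$. Along $\partial D$ both $\arg\xi$ and $\arg(z-w)$ have oscillation at most $4\pi$. The maximum principle concludes.
\end{proof}

\section{Moments of the counting function}\label{sec:moments}

In this section we prove Theorem~\ref{thm:main}(i). The main step is the following estimate, which is uniform in the shape. The numerical constant will matter in Section~\ref{sec:profiles}.

\begin{proposition}\label{prop:moments}
If $\dist(h(x),\Z)\ge1/10$, then
\[
|\E M(x)-h(x)|\le0.37\qquad\text{and}\qquad\Big|\Var M(x)-\frac{\log\kappa}{2\pi^2}\Big|\lesssim1 .
\]
\end{proposition}

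We use the Cauchy and Beurling transforms
\[
\Cc f(z)=\frac1\pi\int\frac{f(w)}{z-w},\qquad\Bc f=\partial\Cc f=-\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(w)}{(z-w)^2}.
\]
Here and below, integrals of functions with no measure indicated are area integrals over $\mathbb C$. We recall the following facts~\cite{AIM}. The operator $\Bc$ is an isometry of $L^2$, and it is symmetric for the pairing $\int fg$. We have $\db\Cc f=f$ and $\|\Cc f\|_{\rm BMO}\lesssim\|f\|_2$. For compactly supported $u\in W^{1,2}$ we have $\Bc\db u=\partial u$. Finally, by Coifman, Rochberg and Weiss~\cite{CRW}, the commutators with multiplication by $g$ satisfy, on $L^2$,
\begin{equation}\label{eq:crw}
\|[g,\Bc]\|\lesssim\|g\|_{\rm BMO},\qquad\|[g,[g,\Bc]]\|\lesssim\|g\|^2_{\rm BMO}.
\end{equation}

\begin{proof}
\emph{Step 1: cut-off functions.} Let $\chi(t)=\min(1,\max(0,t+\frac12))$, and let $K$ be very large in terms of $\lambda$. On $\HH$ put
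\[
\chi_1=\chi(p)\,\chi(K-|q|),\qquad\chi_2=\chi(-q)\,\chi(K-|p|),
\]
and extend these functions by reflection in $\R$. By Lemma~\ref{lem:xi} they are Lipschitz and compactly supported. The pair $(\chi_1,\chi_2)$ equals $(1,0)$ near each $a_r$ and $(0,1)$ near each $-b_s$. Moreover $d\chi_1$ is supported in $\{|p|\le\frac12\}$ and $d\chi_2$ in $\{|q|\le\frac12\}$.

The square $Q=[-\frac12,\frac12]^2$ lies in $\Omega$, because $\frac14<\frac\pi{10}$. Let $\mu$ be the probability measure on $\HH$ obtained by pulling back the area measure on $Q$. On $\HH$ we have $d\chi_1\wedge d\chi_2=-\mu$ and $\nabla\chi_1\cdot\nabla\chi_2=0$.

Let $\Phi=\Phi_x/|\Phi_x(\zeta)|$, so that $|\Phi|^2=e^{p^2-q^2}$. Put $\alpha=\Phi\,\db\chi_1$ and $\beta=\Phi^{-1}\db\chi_2$. Changing variables to $\xi$ in each half-plane gives
\begin{equation}\label{eq:norms}
\|\alpha\|_2^2,\ \|\beta\|_2^2\ \le\ \frac12\int_{|p|\le1/2}e^{p^2-q^2}\,dp\,dq+o(1)\ \le\ \frac{\sqrt\pi}2e^{1/4}+o(1)\qquad(K\to\infty).
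\end{equation}

For $n=1,2$, the reflection symmetry and Stokes' formula give
\[
-\int S'\chi_1^n\,\db(\chi_2^n)=\int_\HH\chi_1^n\,d(pq)\wedge d(\chi_2^n)=\int_\R pq\,\chi_1^n\,d(\chi_2^n)-\int_\HH pq\,d(\chi_1^n)\wedge d(\chi_2^n).
\]
The last integral is bounded, and it vanishes for $n=1$ by the symmetry of $Q$. On each component of $\R\setminus U$, the product $pq$ is constant and $|pq|>\frac14$. So $\chi_1=\mathbf 1_{p>0}$ on the support of $d\chi_2$, and this value is constant on the component. Now $\chi_2$ takes different values at the two ends of only two components. On the leftmost one $p<0$. On the one containing $0$ we have $p>0$ and $pq=-\pi h$, and $\chi_2$ goes from $1$ to $0$. Hence
\begin{equation}\label{eq:stokes}
\int S'\chi_1\db\chi_2=-\pi h,\qquad\int S'\chi_1^2\chi_2\db\chi_2=-\frac{\pi h}2+O(1).
\end{equation}

\emph{Step 2: the mean.} Let $\chi_0$ be a smooth function which equals $1$ near the $a_r$ and is supported where $(\chi_1,\chi_2)=(1,0)$. Put $\alpha_0=\Phi\,\db\chi_0$, $g=\Cc\beta$ and $\Dc=[g,\Bc]$. By the Cauchy--Pompeiu formula, we may replace $\Phi\,dz/2\pi\ii$ by $-\alpha_0/\pi$ and $\Phi^{-1}dw/2\pi\ii$ by $-\beta/\pi$ in~\eqref{eq:trace}. This gives $\tr\Kc=\frac1\pi\int\beta\,\Bc\alpha_0$ and $\tr\Kc^2=\Qc(\alpha_0,\alpha_0)$, where
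\[
\Qc(f_1,f_2)=\frac1{\pi^2}\iint f_1(z)f_2(z')\Big(\frac{g(z)-g(z')}{z-z'}\Big)^2=-\frac1\pi\int f_1\,[g,\Dc]f_2 .
\]
The function $u=\Phi(\chi_1-\chi_0)$ is Lipschitz with compact support, and $\alpha_0=\alpha-\db u$. Therefore
\[
\E M=\frac1\pi\int\beta\,\Bc\alpha-\frac1\pi\int(\partial\chi_1+S'\chi_1)\,\db\chi_2=\frac1\pi\int\beta\,\Bc\alpha+h .
\]
Here we used~\eqref{eq:stokes} and $\int\partial\chi_1\db\chi_2=\frac12\int_\HH\nabla\chi_1\cdot\nabla\chi_2=0$. By~\eqref{eq:norms}, $|\E M-h|\le e^{1/4}/(2\sqrt\pi)<0.37$.

\emph{Step 3: the variance.} Put $\omega=u\beta=\chi_1\db\chi_2$. Since $g\,\db u=\db(gu)-\omega$, we have $\Dc\db u=\Bc\omega-u\Bc\beta$. Applying this identity to both $u$ and $gu$ gives $[g,\Dc]\db u=2\Dc\omega$. As $\Dc$ is antisymmetric, $\Qc(f,\db u)=\frac2\pi\int\omega\,\Dc f$. Hence
\[
\tr\Kc^2=\Qc(\alpha,\alpha)-\frac4\pi\int\omega\,\Dc\alpha+\frac2\pi\int\omega\,\Bc\omega-\frac2\pi\int u\omega\,\Bc\beta .
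\]
The first term is $O(1)$ by~\eqref{eq:crw} and~\eqref{eq:norms}. In the last term, $u\omega=\db(\Phi\chi_1^2\chi_2)-2\chi_1\chi_2\alpha$. So by~\eqref{eq:stokes},
\[
\int u\omega\,\Bc\beta=\int\beta\,\partial(\Phi\chi_1^2\chi_2)+O(1)=-\frac{\pi h}2+\int|\omega|^2+O(1).
\]
We obtain
\begin{equation}\label{eq:var}
\Var M=\frac2\pi\int\big(|\omega|^2-\omega\,\Bc\omega\big)+\frac4\pi\int\omega\,\Dc\alpha+O(1).
\end{equation}

Write $\Cc\omega=\varphi+\ii\psi$ with $\varphi,\psi$ real. Then $\Delta\psi=4\Im\partial\omega$ is the Jacobian of $(\chi_1,\chi_2)$, so
\[
\psi(z)=\frac1{2\pi}\int\log\frac{|z-\bar w|}{|z-w|}\,d\mu(w).
\]
Since $\bar\omega-\Bc\omega=-2\ii\,\partial\psi$, the first integral in~\eqref{eq:var} has real part $\frac12\int|\nabla\psi|^2=\int\psi\,d\mu$. The inverse of $\xi$ is univalent on the fixed neighbourhood $\{|pq|<\pi/10\}$ of $Q$. For $z,w$ in the support of $\mu$, Koebe's distortion theorem and the Schwarz--Pick lemma give
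\[
|z-w|\asymp\eta\kappa^{-1/2}|\xi(z)-\xi(w)|,\qquad|z-\bar w|\asymp\eta .
\]
Thus $\int\psi\,d\mu=\frac1{4\pi}\log\kappa+O(1)$, which yields the announced main term.

\emph{Step 4: the remaining term.} The integral $\int\omega\,\Dc\alpha$ is a constant multiple of
\[
\iiint\frac{\omega(z)\beta(w)\alpha(z')}{(z-w)(w-z')(z'-z)},
\]
which is antisymmetric in $\omega$ and $\beta$. So it equals $-\int\beta\,[\Cc\omega,\Bc]\alpha$, and by~\eqref{eq:crw} it suffices to show that $\|\Cc\omega\|_{\rm BMO}\lesssim1$. For $\psi$ this is clear, since $\log|z|\in{\rm BMO}$.

The function $\varphi$ is even under reflection, and we show that it has bounded oscillation on $\HH$. The identity $\omega=\db(\varphi+\ii\psi)$ reads
\[
d\varphi=\chi_1\,d\chi_2+\frac1{2\pi}\int\big(d\arg(z-w)-d\arg(z-\bar w)\big)\,d\mu(w).
\]
On $\HH$ we have $\chi_1d\chi_2=\chi(p)\,d\chi(-q)-d\big(\chi(-q)\chi(p-K)\big)$. Let $\Theta(\xi)$ be the average over $\xi'\in Q$ of $\arg(\xi-\xi')\in[0,2\pi)$. Because of the jump of the argument, $d\Theta$ is the average of $d\arg(\xi-\xi')$ plus $2\pi\chi(p)\,d\chi(-q)$. Hence, up to an additive constant,
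\[
\varphi=\frac{\Theta(\xi)}{2\pi}-\chi(-q)\chi(p-K)-\frac1{2\pi}\int\Big(\arg\frac{\xi(z)-\xi(w)}{z-w}+\arg(z-\bar w)\Big)d\mu(w).
\]
Each term has bounded oscillation, the third one by Lemma~\ref{lem:xi}(d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Put $V=\log\kappa_c/(2\pi^2)$, and let $l$ be an integer with $l/\sqrt V\to t\in\R$. Since $l=o(\kappa_c)$, the relations~\eqref{eq:ode} show that $\eta\sim\eta_c$ and $\kappa\sim\kappa_c$ while $h$ moves from $k-\frac12$ to $k-\frac12+l$. The final value is attained at
\[
x=x_c-(1+o(1))\,\pi l/\eta_c .
\]
By Propositions~\ref{prop:gf} and~\ref{prop:moments}, $M(x)$ is a sum of independent Bernoulli variables with mean $k+l+O(1)$ and variance $V+O(1)$. So $\PP(Y(c)>x)=\PP(M(x)\ge k)$ tends to $\PP(\mathcal N(0,1)\le t)$. As $\pi\sqrt V=(\frac12\log\kappa_c)^{1/2}$, the result follows.
\end{proof}

\section{Profiles and their limit laws}\label{sec:profiles}

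We now consider a sequence of cells, indexed by $n$, for which $\kappa_c$ is bounded. This is automatic if $F_c$ converges to a profile, because $\kappa_c=|F_c''(\ii)|$. In this section constants may depend on the sequence, but not on $n$.

We use the rescaled variable of Definition~\ref{def:saddle}, so that the saddle point is $\ii$, and we write $F_c=\ii e^{S_n}$ with $S_n(\ii)=0$. The set $U$ becomes a set $U_n$. The origin becomes $u_n=-\Re z_c/\eta_c$, which is bounded above. Formula~\eqref{eq:factor} becomes
\begin{equation}\label{eq:Sn}
S_n'(z)=\frac{z^2+1}{z-u_n}\,G_n(z),\qquad G_n(z)=\sum_{v\in U_n}\frac{|v-u_n|}{1+v^2}\,\frac1{v-z}.
\end{equation}
Here $G_n$ is the Cauchy transform of a positive measure of mass $x_n:=\eta_cx_c$.

\subsection*{The limits of $F_c$}

Since $\kappa_c=2|G_n(\ii)|/|\ii-u_n|\asymp1$, the Pick functions $G_n/|\ii-u_n|$ converge along a subsequence to a non-zero limit $G$, and their measures converge vaguely. We may also assume that $u_n\to u\in[-\infty,\infty)$. Then $S_n\to S$ and $F_c\to F=\ii e^S$, locally uniformly on $\HH$.

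Away from $u$, the counting measures of the sets $U_n$ converge to a locally finite, integer-valued measure. We call a real point \emph{regular} if it is neither $u$ nor in the support of this measure. Near a regular point, $S_n$ converges in a complex neighbourhood.

Let us insert the Nevanlinna representation of $G$ in~\eqref{eq:Sn}.
\begin{itemize}
\item If $u=-\infty$, the limit points $v$ satisfy $\sum(1+v^2)^{-2}<\infty$. Each $v\ne0$ contributes $z^3/(v^3(v-z))$ to $S'$, and each $v=0$ contributes $-1/z$. What remains is a real polynomial of degree at most three, whose coefficient of $z^3$ is non-negative. So $F$ has the form II.
\item If $u$ is finite, translate it to $0$. The limit points then satisfy $\sum|v|/(1+v^4)<\infty$, and they give the products in the form I. What remains of $S'$ is a real combination of $z^{-2},\dots,z^2$. Its two extreme coefficients come from the atom of $G$ at $u$ and from the linear term of $G$, so $\gamma_0,\gamma_3\ge0$. The exponent $\nu$ is an integer because $F$ is real on both sides of $u$.
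\end{itemize}
Thus $F$ is a profile, which is the first assertion of Theorem~\ref{thm:main}(ii).

By the Schwarz--Pick lemma $R|G_n(\ii R)|$ is non-decreasing in $R$. Hence so is $|S_n'(\ii R)|$ for $R>1$, and it is at most $x_n$. We distinguish two cases.
\begin{itemize}
\item The profile is \emph{soft} if $|S'(\ii R)|\to\infty$. Then $x_n\to\infty$, and we put $t_*=-\infty$.
\item Otherwise it is \emph{hard}. Then $u$ is finite and $\lim G_n$ is the Cauchy transform of a measure of finite mass $x_*$, with $0<x_*\le\liminf x_n$. We have $S'(\ii R)\to-x_*$, and the sum of $1/v$ over the large $v\in A\cup B$ converges. So $F(u+z)$ is $Cz^\nu e^{\gamma_0/z-x_*z}$ times the products of the form I, with $1-z/v$ in place of $E_2(z/v)$. We put $t_*=-x_*$.
\end{itemize}

\begin{lemma}\label{lem:real}
Every profile is a limit of functions $F_c$ with $u_n$ bounded above. For a hard profile one can arrange that $x_n\to x_*$.
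\end{lemma}

\begin{proof}
We first approximate $F$ by functions $e^{-xz}P(z)$, where $P$ is a real rational function whose zeros are real and lie to the left of its real poles. Truncate the products. For the form I, replace powers of $z$ by powers of $z\pm\epsilon$, and use the following limits for $\gamma\ge0$, as $R\to\infty$ and $\epsilon\to0$:
\begin{align*}
E_1(\pm z/R)^{\mp l}&\to e^{\pm\gamma z^2}&&(l\sim2\gamma R^2),\\
\big(E_1(-z/R)/E_1(z/R)\big)^l&\to e^{\gamma z^3}&&(l\sim\tfrac32\gamma R^3),\\
\big((z+\epsilon)/(z-\epsilon)\big)^l&\to e^{\gamma/z}&&(l\sim\gamma/2\epsilon).
\end{align*}
For a hard profile only the last limit is needed, and we can keep $x=x_*$. For the form II, use $E_3(z/R)^{-l}\to e^{\gamma z^4}$ and then $E_2(\pm z/R)^{-l}\to e^{\pm\gamma z^3}$. This reduces $F$ to the exponential of a quadratic divided by a real-rooted polynomial. The quadratic is handled as above, with its zeros far to the left.

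Add a distant zero and a distant pole if there is none. Then move the zeros and poles slightly, to distinct points of a fine lattice. After an affine change of variable they are the $-b_s$ and the $a_r$ of a diagonal.

By Hurwitz's theorem the approximant has a critical point tending to $\ii$, so $x>0$ by Lemma~\ref{lem:saddle}. Since it is the only one in $\HH$ and is simple, $F''(\ii)\ne0$, and the corresponding $\kappa$ tends to $|F''(\ii)|$. As $F(\ii)=\ii$, the corresponding value of $h$ is $k-\frac12+o(1)$ for some integer $k$. By~\eqref{eq:ode}, the saddle point of the $k$-th cell is $(\ii+o(1),x+o(1))$ in the present variable. Hence $F_c\to F$.
\end{proof}

This proves Theorem~\ref{thm:main}(iii).

\subsection*{The limiting generating function}

Fix $t>t_*$ and a regular point $r>u$. We shall construct three disjoint contours $\Gamma_-$, $\Sigma$, $\Gamma_+$, symmetric about $\R$. They cross $\R$ in this order near $r$, the first two upwards and the third downwards. Put $F_t(z)=F(z)e^{-tz}$ and $\iota=\Im S(r)/\pi-\frac12\in\Z$. Let $\varepsilon=s-1$ on $\Gamma_+$ and $\varepsilon=1-1/s$ on $\Gamma_-$. Define
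\begin{equation}\label{eq:tau}
\tau_F(s,t)=s^\iota\sum_{l\ge0}\frac{(-1)^l}{l!^2}\int_{(\Gamma_-\cup\Gamma_+)^l}\int_{\Sigma^l}\det\Big(\frac1{z_i-w_j}\Big)^2_{i,j\le l}\ \prod_{i=1}^l\varepsilon(z_i)\frac{F_t(z_i)}{F_t(w_i)}\frac{dw_i\,dz_i}{(2\pi\ii)^2}.
\end{equation}
The law $\mu_F$ of Theorem~\ref{thm:main} is the law on $(t_*,\infty)$ given by
\begin{equation}\label{eq:mu}
\mu_F\big((t,\infty)\big)=\sum_{j\ge0}[s^j]\,\tau_F(s,t).
\end{equation}

\begin{proposition}\label{prop:conv}
If $t_n\to t>t_*$, then $\E s^{M(x_c+t_n/\eta_c)-k}\to\tau_F(s,t)$ for $|s|=1$.
\end{proposition}

\begin{proof}
\emph{Step 1: the formula for fixed $n$.} Suppose that $\Gamma_-$ surrounds the poles of $F_c$ to the left of $r$, that $\Gamma_+$ surrounds the other poles, and that $\Sigma$ surrounds $\Gamma_-$ and all the zeros. The number of poles to the left of $r$ is $k+\iota$ for large $n$.

Move the contour in the definition of $\Kc$ to $\Sigma$, and call the new matrix $\Kc'$. The residues give $\Kc=\Pi+\Kc'$, where $\Pi$ is the diagonal projection on those $k+\iota$ poles. Hence
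\[
\det(1+(s-1)\Kc)=s^{k+\iota}\det(1+\varepsilon\Kc'),
\]
where $\varepsilon$ acts as a diagonal matrix. Expanding and applying Andr\'eief's identity, we see that $\E s^{M-k}$ is given by~\eqref{eq:tau} with $(F_c,t_n)$ in place of $(F,t)$.

The series is the Fredholm determinant of a product of two operators. Apart from bounded factors, both have the kernel
\[
H(z,w)=\frac{\big(F_c(z)e^{-t_nz}\big)^{1/2}}{\big(F_c(w)e^{-t_nw}\big)^{1/2}\,(z-w)} .
\]
It therefore suffices to find parametrized contours, converging as $n\to\infty$, on which $|H|^2|dz||dw|$ has an integrable majorant. The kernels then converge in Hilbert--Schmidt norm, and the determinants converge.

\emph{Step 2: soft profiles.} Let $\xi_n$ be the coordinate of Lemma~\ref{lem:xi} at $x=x_c$, so that $\delta=\frac12$. It converges, on $\HH$ and near $r$, to the univalent square root $\xi$ of $2S$ for which $p(r)>0$. The inverse maps $Z_n$ converge on $\Omega=\{|pq|<\pi/2\}$, since $|Z_n'(0)|=\kappa_c^{-1/2}$. We choose $r$ with $\xi'(r)\ne0$.

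Join $\xi(r)$ to $0$ by a simple arc in $\xi(\HH)\cap\{p>0\}$. This is possible because $\Omega$ contains the axis $p=0$. Replace this arc by three parallel arcs, which start from the images of real points near $r$. Near $0$, continue the left one along the negative $q$-axis, the middle one along the negative $p$-axis, and the right one along the positive $q$-axis. Pull these curves back by $\xi_n$ (or by $\xi$, in the limit) and add their mirror images. This defines $\Gamma_-$, $\Sigma$ and $\Gamma_+$.

By Lemma~\ref{lem:xi}, for fixed $n$ the contour $\Gamma_-$ closes at a zero of $F_c$, while $\Sigma$ goes to $-\infty$ and $\Gamma_+$ to $+\infty$, at bounded height. As $x_n+t_n>0$, they may be used in Step 1.

Around a point $\xi$ far out on one of the axes, $\Omega$ contains a disc of radius $\asymp1/|\xi|$. Its image avoids the other contours. By Koebe's one-quarter theorem,
\[
|Z_n'(\xi)|\lesssim(1+|\xi|)\,|Z_n(\xi)-w|
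\]
for every $w$ on another contour. The same bound holds on the compact parts of the curves, near which $S_n$ is uniformly bounded. With $z=Z_n(\xi)$ and $w=Z_n(\xi')$, we get
\[
|H|^2|dz||dw|\lesssim(1+|\xi|)(1+|\xi'|)\,e^{-(|\xi|^2+|\xi'|^2)/2+|t_n|(|z|+|w|)}\,|d\xi||d\xi'| .
\]
It remains to show that, for every $\epsilon>0$ and all large $n$, we have $|Z_n(\xi)|\le\epsilon|\xi|^2+C_\epsilon$ on the axes.

The function $\Re\sqrt{\ii/G_n}$ is positive, harmonic and comparable to $|G_n|^{-1/2}$. The non-tangential maximal function of a positive harmonic function satisfies the weak type $(1,1)$ inequality~\cite[Chapter~I]{Gar}. A half-circle $|z|=\rho$ lies in the union of two cones with vertices $\pm\rho$. So for at least half of the radii $\rho\in(R/2,R)$ we have $|G_n|\gtrsim|G_n(\ii R)|$ on this half-circle, with an absolute constant.

Now let $R=|Z_n(\xi)|\ge R_0\ge4$. The image of the segment $[0,\xi]$ crosses all these half-circles, and $S_n$ is real and monotone along it. By~\eqref{eq:Sn},
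\[
\tfrac12|\xi|^2=\int_{Z_n([0,\xi])}|S_n'|\,|dz|\gtrsim R\,|S_n'(\ii R)|\ge R\,|S_n'(\ii R_0)| .
\]
Since the profile is soft, $\lim_n|S_n'(\ii R_0)|$ is as large as we wish when $R_0$ is large. This proves the bound.

\emph{Step 3: hard profiles.} Let $\Gamma_-$ be a fixed circle around $u$ which meets $\R$ at regular points, one of them just to the left of $r$. Put $\tilde S_n=S_n-t_nz$. Choose $C$ such that $\Im\tilde S_n>1-C$ on the upper half of $\Gamma_-$ for large $n$. The same inequality holds on $\R$ outside $\Gamma_-$, because the boundary values increase away from $u_n$.

So $\tilde S_n$ maps the set of points of $\HH$ outside $\Gamma_-$ where $\Im\tilde S_n<-C$ properly onto the half-plane $\{\Im<-C\}$. This map has degree one, since $\tilde S_n\sim-(x_n+t_n)z$ at infinity and $x_n+t_n>0$. As $S'(\ii R)-t\to t_*-t<0$, these sets contain a common disc for large $n$. Hence the inverse maps converge to a univalent map.

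The preimage of the line $\{\Im=-C-1\}$ is a curve from $-\infty$ to $+\infty$. Join it to the real axis near $r$ by two parallel arcs outside $\Gamma_-$. For $\Sigma$, follow the left arc and then the curve towards $-\infty$, where $\Re\tilde S_n\to+\infty$. For $\Gamma_+$, follow the right arc and then the curve towards $+\infty$. Add the mirror images, and parametrize the two ends by $y=|\Re\tilde S_n|$. Koebe's theorem, now with discs of fixed radius, gives the majorant $O(e^{-y-y'})\,dy\,dy'$.
\end{proof}

Two sequences with the same limit $F$ can be treated with the same limiting contours. By Lemma~\ref{lem:real}, the function $\tau_F$ is therefore well defined for every profile, and it does not depend on the choices made. We still have to show that the $k$-th entry does not escape from the window in which we have taken the limit.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
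Let $X_l$ be the $l$-th largest entry of the diagonal, centred by $x_c$ and multiplied by $\eta_c$. The density of the continuous tableau is log-concave, so each $X_l$ has a log-concave density. We use three standard facts on such laws~\cite{LV}. The maximum of the density is comparable to the inverse of the standard deviation. The tails are exponentially small on the scale of the standard deviation. A weak limit is either a point mass or has a log-concave density. In particular, a sequence of such laws is tight as soon as it gives mass $\gtrsim1$ to a bounded interval.

Define $x_-<x_c<x_+$ by $h(x_\mp)=k-\frac12\pm\frac25$. Between these two points $\kappa\ge\pi/20$, by Lemma~\ref{lem:xi}(a). By~\eqref{eq:ode}, $\kappa$ stays bounded, $\eta\asymp\eta_c$, and $x_+-x_-\lesssim1/\eta_c$. Proposition~\ref{prop:moments} shows that $M(x_\pm)-k$ and $M(x_c)-k$ are bounded in $L^2$, and that
\[
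\E\big(M(x_-)-M(x_+)\big)\ge0.8-2\cdot0.37>0,\qquad k-0.87\le\E M(x_c)\le k-0.13 .
\]
By the first inequality, there is an index $l=k+O(1)$ whose entry lies in $(x_-,x_+]$ with probability $\gtrsim1$. So $X_l$ is tight. By the second, both $\PP(X_k>0)$ and $\PP(X_k\le0)$ are $\gtrsim1$.

If $X_k$ were not tight, then along a subsequence $|X_k|\to\infty$ in probability. As $X_k$ lies on a fixed side of $X_l$, it would tend to $+\infty$ or to $-\infty$, which we have just excluded. So $X_k$ is tight.

Let $\mu$ be a subsequential limit of its law. By Proposition~\ref{prop:conv}, $\mu$ satisfies~\eqref{eq:mu} for all $t>t_*$ and has no atom in $(t_*,\infty)$. It gives positive mass to $(0,\infty)$. So it is not a point mass, and it has a log-concave density. For a soft profile this identifies $\mu$.

For a hard profile, apply what precedes to the special sequence of Lemma~\ref{lem:real}. There $X_k\ge-x_n\to t_*$, since the entries are positive. Its limit has no atom, so the right-hand side of~\eqref{eq:mu} tends to $1$ as $t\downarrow t_*$. Hence, for every sequence, $\mu$ is carried by $(t_*,\infty)$ and $\mu=\mu_F$.
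\end{proof}

The last sentence of Theorem~\ref{thm:main} follows from (i)--(iii) and the convergence of types theorem.

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Suppose that one of the bounds fails along a sequence of cells. After transposing and passing to a subsequence, Theorem~\ref{thm:main} shows that $(Y(c)-x_c)/\sigma_c$ has a non-degenerate limit law. By log-concavity its mean and variance converge too. This is a contradiction.
\end{proof}

We now return to integer entries and to some examples.

\section{Urns, matrices, and standard Young tableaux}\label{sec:appl}

\begin{corollary}\label{cor:int}
Let $T$ be a uniform standard Young tableau of size $N$. If $N\sigma_c^2/(e^{x_c}-1)\to\infty$, then the limit laws of Theorem~\ref{thm:main} hold with $Y(c)$ replaced by
\[
\tilde Y(c)=\log\frac{N+1}{N+1-T(c)} .
\]
The condition is satisfied whenever the diagrams have $O(\sqrt N)$ rows and columns, $N\to\infty$, and $x_c$ stays in a compact subset of $(0,\infty)$.
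\end{corollary}

\begin{proof}
We drop $c$ from the notation. Given $T$, the entry $Y$ is the $T$-th smallest of $N$ independent exponential variables. It is thus a sum of independent exponential variables with rates $N+1-T,\dots,N$, and
\[
\E\big((Y-\tilde Y)^2\mid T\big)\lesssim\frac1{N+1-T}-\frac1{N+1}=\frac{e^{\tilde Y}-1}{N+1}.
\]
Also, $e^Y-1$ is a quotient of independent Gamma variables with parameters $T$ and $N+1-T$. So $(e^{\tilde Y}-1)/(e^Y-1)$ is bounded in probability.

Next, $\sigma\lesssim x$ by~\eqref{eq:ode}. We also have $\sigma\lesssim1$, because $e^{-Y}$ is a positive variable with a log-concave density, and the logarithm of such a variable has bounded variance. By Theorem~\ref{thm:var}, $(e^Y-1)/(e^x-1)$ is therefore bounded in probability. Hence $(Y-\tilde Y)/\sigma\to0$ in probability.

Under the last hypotheses $\sum_{v\in U}|v|=O(N)$, so~\eqref{eq:factor} gives $|z_c|=O(\sqrt N)$. If $\eta=o(\sqrt N)$, then $N\sigma^2\to\infty$. If $\eta\asymp\sqrt N$, then $\kappa\asymp\sqrt N$ by~\eqref{eq:factor}, and $N\sigma^2\asymp\log N$.
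\end{proof}

The last case is the bulk of the tableau. There $T(c)$ is asymptotically Gaussian, with fluctuations of order $\sqrt{N\log N}$. On the other hand, $\kappa$ vanishes at both ends of any maximal interval on which $\zeta\in\HH$, so~\eqref{eq:ode} gives $\kappa_c\lesssim\min(k,d+1-k)$. Thus cells at bounded distance from the boundary of the diagram always fall under Theorem~\ref{thm:main}(ii). Here are some profiles and their laws.

\begin{itemize}
\item \emph{Young--P\'olya urns.} At the end of the first row $m=1$. By~\eqref{eq:density}, $Y(c)$ is then a sum of independent exponential variables whose rates are the hook lengths of that row. For the triangular shape of slope $-\ell/p$ in~\cite{BMW18}, these are the numbers $i+j(p+\ell)$ with $p\le i<p+\ell$ and $0\le j<n$. Hence
\[
\E\big(n^{\ell/(p+\ell)}e^{-Y(c)}\big)^r\to\prod_{i=p}^{p+\ell-1}\frac{\Gamma\big((i+r)/(p+\ell)\big)}{\Gamma\big(i/(p+\ell)\big)} .
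\]
With Corollary~\ref{cor:int}, this recovers their product of generalized Gamma distributions and their exponent $1+p/(p+\ell)$. Up to an affine change of variable, the profile is a multiple of $e^{\gamma z}\big/\big(z\prod_i\Gamma(\frac{z+i}{p+\ell})\big)$.
\item \emph{Airy laws.} Let $\gamma=\frac{3\pi}2(j-\frac12)$ with $j\ge1$, and $F(z)=\ii\exp\big(\gamma(z^3/3+z)-2\ii\gamma/3\big)$. The contour $\Gamma_-$ does not contribute, and~\eqref{eq:tau} is $s^{-j}$ times the generating function of the Airy point process. So $\mu_F$ is the law of $\gamma+\gamma^{1/3}A_j$, where $A_j$ is the $j$-th largest Airy point. For $j=1$ this is the Tracy--Widom law. Finitely many additional zeros and poles give the laws of~\cite{BBP,BP}.
\item \emph{Bessel and Pearcey laws.} The hard profiles with $A=B=\emptyset$ give the contour integrals of the Bessel kernel. Exponentials of quartic polynomials give those of the Pearcey kernel~\cite{TW}. By Theorem~\ref{thm:main}(iii), all of them occur in Young tableaux.
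\end{itemize}

Our results apply equally to random matrices.

\begin{corollary}\label{cor:wishart}
Let $a_1,\dots,a_m$ and $b_1,\dots,b_{m'}$ be arbitrary positive numbers. Let $X$ be an $m\times m'$ matrix of independent centred complex Gaussian variables with $\E|X_{rs}|^2=1/(a_r+b_s)$. Theorems~\ref{thm:var} and~\ref{thm:main} hold for the $k$-th largest eigenvalue of $XX^*$, for every $k\le\min(m,m')$.
\end{corollary}

\begin{proof}
For distinct parameters, the non-zero eigenvalues have the density~\eqref{eq:density}, by~\cite[Sections 2 and 3]{BP}. Lemma~\ref{lem:saddle} holds for arbitrary parameters, counted with multiplicity. The law of the eigenvalue and the saddle point are continuous in the parameters, and covariant under their dilation. Finally, the parameters can be approximated arbitrarily well by distinct points of $\epsilon(\Z+\frac12)$.
\end{proof}

When all the $b_s$ are equal, $XX^*$ is a complex Wishart matrix with arbitrary covariance.

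\section{Conclusion and further work}

We have shown that a single saddle point governs each entry of a continuous Young tableau. It gives the order of the fluctuations in all cases, and the number $\kappa_c$ separates the Gaussian regime from the laws $\mu_F$. The corner laws which come from periodic P\'olya urns correspond to profiles with a single pole.

Several questions remain. We have not determined when two profiles give the same law up to an affine map. The condition of Corollary~\ref{cor:int} can fail, for instance for very thin shapes or for bounded entries. The law of $T(c)$ is then still determined by that of $Y(c)$, but we have not classified its limits. It would also be natural to describe the joint law of cells on different diagonals. Finally, our method starts from the determinant~\eqref{eq:density} and its explicit inversion, and a similar classification for skew shapes would need a new idea.

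\end{document}
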